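\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE OPTIMAL WEGNER ESTIMATE\\
AND OF THE CONTINUITY OF THE INTEGRATED DENSITY\\
OF STATES FOR RANDOM SCHR\"ODINGER OPERATORS}

\medskip
Claude. Autonomous unpublished manuscript

\bigskip
{\bf Abstract}
\end{center}

\noindent
We give a short proof of the optimal Wegner estimate of Combes, Hislop and
Klopp for Anderson-type perturbations of periodic Schr\"odinger operators and
of the Landau Hamiltonian. As in their theorem, the energy is arbitrary, the
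single-site potential may have small support, and the coupling constants may
be correlated and have singular distributions. One compactness argument shows
that the norm of an eigenfunction is controlled by a fixed number of linear
measurements per cell. Hilbert's inequality bounds the average of each
measurement. The proof needs no Floquet theory, quantitative unique
continuation, trace-ideal estimates or resolvent bounds.

\section{Introduction and Main Results}

Combes, Hislop and Klopp \cite{CHK2} proved a Wegner estimate, at all energies
and without a covering condition, that is linear both in the volume and in the
modulus of continuity of the single-site distribution. It shows that the
integrated density of states (IDS) is as continuous as that distribution. The
purpose of this note is to prove their theorem by a much shorter argument.

The operators are $H_\omega=H_0+V_\omega$ on $L^2(\R^d)$, $d\ge1$, where
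\[
H_0=(-i\nabla-A_0)^2+V_0,\qquad V_\omega(x)=\sum_{j\in\Z^d}\omega_j\,u(x-j).
\]
For a cube $\Lambda$ of integer side length, $H_\Lambda$ is the restriction of
$H_\omega$ to $\Lambda$ with periodic boundary conditions, and
$E_\Lambda(\cdot)$ is its spectral family. The hypotheses are those of
\cite{CHK2}.

\begin{description}
\item[(H1).] $A_0$ and $V_0$ are real, $\Z^d$-periodic and sufficiently
regular. The operator $H_0$ is bounded below and essentially self-adjoint on
$C_0^\infty(\R^d)$.
\item[(H2).] For every $E\in\R$, a solution of $H_0\psi=E\psi$ on $\R^d$ that
vanishes on a nonempty open set is zero.
\item[(H3).] The function $u$ is compactly supported, $0\le u\le1$, and $u>0$
on some nonempty open set.
\item[(H4).] The real random variables $\omega_j$, $j\in\Z^d$, all take values
in one bounded interval.
\end{description}

The regularity in (H1) is used in two ways, both of which are also needed in
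\cite{CHK2}. First, $H_0$ is locally compact: $\chi(H_0+M)^{-1}$ is compact for
$\chi\in C_0^\infty$ and large $M$. This makes the spectrum of $H_\Lambda$
discrete. It holds, for example, if the negative part of $V_0$ is form bounded
by the Laplacian with relative bound less than one. Second, (H2) must apply to
weak solutions, whose definition is recalled in section~\ref{app}. When these
lie in $H^2_{loc}$, this is the formulation of (H2) given in \cite{CHK2}.

No independence is assumed. Let $\mu_j$ be the conditional distribution of
$\omega_j$ given $(\omega_k)_{k\ne j}$, and put
\begin{equation}\label{s}
s(\epsilon)=\sup_{j\in\Z^d}\E\Big\{\sup_{x\in\R}\mu_j([x,x+\epsilon])\Big\}.
\end{equation}
The results on the IDS require one more hypothesis.

\begin{description}
\item[(H5).] There is a nondecreasing, right continuous function $N$ such that,
almost surely, $|\Lambda|^{-1}\Tr E_\Lambda((-\infty,E])\to N(E)$ as
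$|\Lambda|\to\infty$, at every continuity point $E$ of $N$.
\end{description}
This holds for ergodic families. If the limit $N$ is allowed to be random, the
proof below bounds the expectations of its increments.

\begin{theorem}\label{ids}
Assume (H1)--(H5). For every compact $I\subset\R$ there is a finite $C_I$ such
that
\[
0\le N(E+\epsilon)-N(E)\le C_I\,s(\epsilon),\qquad E\in I,\quad 0<\epsilon\le1 .
\]
\end{theorem}

\begin{corollary}
Assume (H1)--(H4). If the $\omega_j$ are iid and their distribution is H\"older
continuous of order $\alpha\in(0,1]$, then $N$ is locally H\"older continuous
of order $\alpha$. For $\alpha=1$ the density of states exists and is locally
bounded.
\end{corollary}

The second model has as its background the Landau Hamiltonian on $L^2(\R^2)$,
\begin{equation}\label{landau}
H_0=(-i\nabla-A)^2,\qquad A(x)=\tfrac B2(-x_2,x_1),\qquad B\ne0 .
\end{equation}
Its finite-volume operators are described in section~\ref{seclandau}. No
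rationality condition is placed on $B$.

\begin{theorem}\label{idslandau}
Let $H_0$ be given by (\ref{landau}) and assume (H3)--(H5). Then the conclusion
of Theorem~\ref{ids} holds.
\end{theorem}

Both theorems are consequences of the Wegner estimate, which is the main result
of \cite{CHK2}.

\begin{theorem}\label{wegner}
Assume (H1)--(H4). For every compact $I\subset\R$ there is a finite $C_W$ such
that, for every cube $\Lambda$ of integer side length and every closed interval
$\Delta\subset I$ of positive length,
\begin{equation}\label{W}
\PP\{\sigma(H_\Lambda)\cap\Delta\ne\emptyset\}\le\E\{\Tr E_\Lambda(\Delta)\}
\le C_W\,s(|\Delta|)\,|\Lambda| .
\end{equation}
The same estimate holds for the Landau model (Theorem~\ref{wegnerlandau}).
\end{theorem}

The proof in \cite{CHK2} has three parts. The first is a lower bound for
$\sum_ju(\cdot-j)$ on spectral subspaces of $H_0$. It comes from Floquet theory
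\cite{CHK1}, and from a separate analysis in the Landau case \cite{CHKR,GKS}.
The second reduces the trace to matrix elements, using an iteration in Schatten
classes and off-diagonal decay in trace norm. The third is spectral averaging,
proved by dilating dissipative operators. Stollmann \cite{St} proposed to work
with the spectral subspaces of $H_\Lambda$ instead, and gave another proof of
spectral averaging. His passage to the Wegner estimate contained an error, and
the erratum returns to the argument of \cite{CHK2}. Klein \cite{K}, following
Rojas-Molina and Veseli\'c \cite{RV}, replaced the first part by quantitative
unique continuation, which rests on Carleman estimates. He obtained explicit
constants and removed periodicity for nonmagnetic bounded backgrounds, while
still building on the other parts of \cite{CHK2}.

Here the first two parts are replaced by the single inequality
\[
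\|\psi\|^2\le n\,\|P_nW\psi\|^2
\]
for eigenfunctions $\psi$ of $H_\Lambda$. In it, $W=\sum_ju(\cdot-j)$, the
integer $n$ does not depend on $\Lambda$ or $\omega$, and $P_n$ is a nonrandom
projection of rank $n$ per cell. Summing over eigenfunctions bounds the trace
at once by $O(|\Lambda|)$ matrix elements. The third part is replaced by a few
lines based on Hilbert's inequality. As in \cite{CHK2}, and in contrast to
\cite{K}, the constant $C_W$ is not explicit.

Several of the ideas have precedents. Compactness followed by unique
continuation is a standard device in control theory \cite{BLR}, and was applied
to Floquet fibers in \cite{CHK1}. The selection of a good cell is a weighted
version of the dominating boxes of \cite{RV}. The summation over eigenfunctions
parallels Sabri's argument in finite-dimensional spaces
\cite[Proposition~2.1]{Sa}. Combes and Hislop \cite{CH} used a related
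reduction, with trace estimates drawn from the Poincar\'e inequality. The
spectral averaging bound is due to \cite{CHK2}, see also \cite{St}, and our
proof of it is modeled on the derivation of the large sieve from Hilbert's
inequality \cite{MV}. We have not seen that proof, or
Proposition~\ref{sampling}, elsewhere.

Section~\ref{secproof} proves Theorems~\ref{wegner} and~\ref{ids}, given the
spectral averaging bound of section~\ref{secave}. Section~\ref{seclandau}
checks that the same proof covers the Landau model. The appendix records the
standard local compactness of solutions.

\section{Proof of Theorems \ref{wegner} and \ref{ids}}\label{secproof}

Under (H1), set $\ell=1$ and $T_a\psi=\psi(\cdot-a)$ for
$a\in\Gamma=\ell\Z^d$. We keep $\ell$ and $T_a$ in the notation for the sake of
section~\ref{seclandau}. All that we use about them is
\begin{equation}\label{T}
T_a\psi=e^{i\theta_a}\psi(\cdot-a),\qquad T_aT_b=T_{a+b},\qquad T_aH_0=H_0T_a ,
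\end{equation}
with smooth real functions $\theta_a$.

Let $L\in\ell\N$. We call $\psi\in L^2_{loc}(\R^d)$ \emph{$L$-periodic} if, for
some $\kappa\in\R^d$, we have $T_a\psi=e^{i\kappa\cdot a}\psi$ for all
$a\in L\Z^d$. Periodic boundary conditions on a cube $\Lambda$ of side $L$
identify $L^2(\Lambda)$ with these functions for $\kappa=0$. Any other fixed
$\kappa$ would do as well. An eigenfunction of $H_\Lambda$ is then a solution
on $\R^d$ of the equation with the periodically extended potential.

Let $\|\cdot\|_a$ be the $L^2$-norm on the cell $a+[0,\ell)^d$, $a\in\Gamma$.
For $L$-periodic $\psi$,
\[
\|\psi\|_\Lambda^2=\sum_{a\in\Gamma/L\Z^d}\|\psi\|_a^2 .
\]
Fix an orthonormal basis $(e_k)_{k\ge1}$ of $L^2([0,\ell)^d)$, and define
\[
P_n\psi=\sum_{a\in\Gamma}\sum_{k=1}^n\langle T_ae_k,\psi\rangle\,T_ae_k .
\]
This projection acts cell by cell and commutes with every $T_a$.

Finally, we call a function $W$ \emph{$K$-admissible} if $0\le W\le K$ and, for
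every $y\in\R^d$, there is an $x$ with $|x-y|\le K$ such that
$W\ge u(\cdot-x)$. This property is invariant under translations.

\begin{proposition}\label{sampling}
For every $K>0$ there is an $n\in\N$ with the following property. Let
$L\in\ell\N$, and let $V,W$ be real $L\Z^d$-periodic functions such that $W$ is
$K$-admissible and $|V|\le KW$. Then every $L$-periodic solution of
$(H_0+V)\psi=E\psi$ with $|E|\le K$ satisfies
\begin{equation}\label{samp}
\|\psi\|_\Lambda^2\le n\,\|P_nW\psi\|_\Lambda^2 .
\end{equation}
\end{proposition}

\noindent{\bf Proof.}
1. Fix numbers $\rho_b>0$, $b\in\Gamma$, with $\sum_b\rho_b=1/2$. Suppose that
(\ref{samp}) fails for a given $n$ and some $L,V,W,E,\psi$. By periodicity,
\[
\sum_{a\in\Gamma/L\Z^d}\ \sum_{b\in\Gamma}\rho_b
\big(\|\psi\|_{a+b}^2+n\|P_nW\psi\|_{a+b}^2\big)
=\tfrac12\big(\|\psi\|_\Lambda^2+n\|P_nW\psi\|_\Lambda^2\big)
<\|\psi\|_\Lambda^2 .
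\]
So for some $a$ the inner sum is less than $\|\psi\|_a^2$. Apply $T_{-a}$ and
normalize. We obtain a solution of $(H_0+V_n)\psi_n=E_n\psi_n$, where $V_n,W_n$
are translates of $V,W$, such that
\begin{equation}\label{cell}
\|\psi_n\|_0=1,\qquad
\|\psi_n\|_b^2+n\|P_nW_n\psi_n\|_b^2\le\rho_b^{-1}\quad\mbox{for all }b\in\Gamma .
\end{equation}

\noindent
2. Suppose that this happens for every $n$. The $\psi_n$ are bounded in
$L^2_{loc}$ and the $V_n-E_n$ are bounded in $L^\infty$. By local compactness
(Lemma~\ref{compact}), we may pass to a subsequence along which
\[
\psi_n\to\psi\ \mbox{ in }L^2_{loc},\qquad E_n\to E,\qquad
V_n\to V,\ \ W_n\to W\ \mbox{ weak-$*$ in }L^\infty .
\]
The limits satisfy $(H_0+V)\psi=E\psi$, $\|\psi\|_0=1$ and $|V|\le KW$. Also
$W_n\ge u(\cdot-x_n)$ with $|x_n|\le K$. We may assume that $x_n\to x$. Since
translation is continuous in $L^1$, we get $W\ge u(\cdot-x)$.

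\noindent
3. For fixed $b$ and $k$, and for $n\ge k$, (\ref{cell}) gives
\[
|\langle T_be_k,W_n\psi_n\rangle|^2\le(n\rho_b)^{-1}\longrightarrow0 .
\]
Thus $\langle T_be_k,W\psi\rangle=0$ for all $b$ and $k$, that is, $W\psi=0$.
Since $|V|\le KW$, also $V\psi=0$, and so $H_0\psi=E\psi$. Since
$W\ge u(\cdot-x)$, the function $\psi$ vanishes on a nonempty open set. By (H2),
$\psi=0$, which contradicts $\|\psi\|_0=1$. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorems \ref{wegner} and \ref{ids}.}
1. Put $v_j=\chi_\Lambda\,u(\cdot-j)$, and extend
\[
V=\sum_j\omega_jv_j,\qquad W=\sum_jv_j
\]
periodically from $\Lambda$ to $\R^d$. The extension of $W$ is
$\sum_ju(\cdot-j)$. Hence there is a $K$, independent of $\Lambda$ and
$\omega$, such that
\begin{equation}\label{K}
W\mbox{ is $K$-admissible},\qquad |V|\le KW,\qquad I\subset[-K,K].
\end{equation}
Take $n$ from Proposition~\ref{sampling}. The $L$-periodic extensions of the
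functions $T_ae_k$, for $a\in\Gamma/L\Z^d$ and $k\le n$, form a nonrandom
orthonormal basis $\mathcal F$ of the range of $P_n$ in $L^2(\Lambda)$. It has
$n\ell^{-d}|\Lambda|$ elements. Sum (\ref{samp}) over an orthonormal basis
$(\psi_i)$ of eigenfunctions in the range of $E_\Lambda(\Delta)$. This gives
\begin{equation}\label{trace}
\Tr E_\Lambda(\Delta)\le n\sum_i\sum_{f\in\mathcal F}|\langle Wf,\psi_i\rangle|^2
=n\sum_{f\in\mathcal F}\|E_\Lambda(\Delta)Wf\|^2 .
\end{equation}

\noindent
2. We have $0\le v_j\le1$ and $H_\Lambda=H+\omega_jv_j$, where $H$ depends only
on $(\omega_k)_{k\ne j}$. Condition on these variables and apply
Theorem~\ref{average} below with $\mu=\mu_j$. By (\ref{s}),
\[
\E\{\|E_\Lambda(\Delta)v_jf\|^2\}\le(1+2\pi)\,s(|\Delta|)\le8\,s(|\Delta|).
\]
In $\Lambda$, each $f\in\mathcal F$ is supported in at most $2^d$ cells. So
$Wf=\sum_jv_jf$ has at most $m$ nonzero terms, where $m$ depends only on $d$,
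$\ell$ and $u$. The Cauchy--Schwarz inequality and (\ref{trace}) now yield
\[
\E\{\Tr E_\Lambda(\Delta)\}\le8\,m^2n^2\ell^{-d}\,s(|\Delta|)\,|\Lambda| .
\]
The first inequality in (\ref{W}) is Markov's. This proves
Theorem~\ref{wegner}.

\noindent
3. Choose continuity points of $N$ in $(E-\epsilon,E)$ and in
$(E+\epsilon,E+2\epsilon)$. By (H5), almost surely,
\[
N(E+\epsilon)-N(E)\le\liminf_{|\Lambda|\to\infty}
|\Lambda|^{-1}\Tr E_\Lambda([E-\epsilon,E+2\epsilon]).
\]
Use Fatou's lemma, and apply (\ref{W}) to three intervals of length $\epsilon$.
This proves Theorem~\ref{ids}, with $C_I$ equal to three times the Wegner
constant of $I+[-1,2]$. \hfill$\Box$

\section{Spectral Averaging for Arbitrary Distributions}\label{secave}

It remains to prove the bound used in step 2. The point is that spectral
subspaces belonging to well separated coupling constants are almost orthogonal
with respect to the perturbation.

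\begin{theorem}\label{average}
Let $H$ and $U$ be self-adjoint operators on a Hilbert space, with
$0\le U\le1$. Let $\Delta$ be a closed interval of length $\epsilon>0$, and let
$\Pi_t$ be the spectral projection of $H+tU$ for $\Delta$. For every
probability measure $\mu$ on $\R$ and every vector $\phi$,
\[
\int\|\Pi_tU\phi\|^2\,d\mu(t)\le(1+2\pi)\,\|\phi\|^2\,
\sup_{x\in\R}\mu([x,x+\epsilon]).
\]
\end{theorem}

We use Hilbert's inequality. For finitely supported sequences of vectors
$(x_p)_{p\in\Z}$ and $(y_q)_{q\in\Z}$, it reads
\begin{equation}\label{hilbert}
\Big|\sum_{p\ne q}\frac{\langle x_p,y_q\rangle}{q-p}\Big|
\le\pi\Big(\sum_p\|x_p\|^2\Big)^{1/2}\Big(\sum_q\|y_q\|^2\Big)^{1/2}.
\end{equation}
Toeplitz's classical proof applies to vectors. The sum on the left equals
\[
\frac i{2\pi}\int_0^{2\pi}(\theta-\pi)
\Big\langle\sum_px_pe^{ip\theta},\sum_qy_qe^{iq\theta}\Big\rangle\,d\theta ,
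\]
and (\ref{hilbert}) follows from $|\theta-\pi|\le\pi$, the Cauchy--Schwarz
inequality and Parseval's identity.

\medskip
\noindent{\bf Proof of Theorem \ref{average}.}
After adding a constant to $H$, we have $\Delta=[-\epsilon/2,\epsilon/2]$.
Cover $\R$ by the intervals $|t-p\epsilon|\le\epsilon/2$, $p\in\Z$, and bound
the integrand by its supremum on each. It then suffices to prove the following.
For finitely many $p\in\Z$, choose $t_p$ with $|t_p-p\epsilon|\le\epsilon/2$,
and put $\psi_p=\Pi_{t_p}U\phi$. Then
\begin{equation}\label{S}
S:=\sum_p\|\psi_p\|^2\le(1+2\pi)\|\phi\|^2 .
\end{equation}

Each $\psi_p$ lies in the domain of $H$, and
$\|(H+t_pU)\psi_p\|\le\frac\epsilon2\|\psi_p\|$. Hence
$r_p=\epsilon^{-1}(H+p\epsilon U)\psi_p$ satisfies $\|r_p\|\le\|\psi_p\|$.
Because $H$ and $U$ are symmetric,
\[
(q-p)\langle\psi_p,U\psi_q\rangle=\langle\psi_p,r_q\rangle-\langle r_p,\psi_q\rangle .
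\]
Let $\Psi=\sum_p\psi_p$. By (\ref{hilbert}),
\[
\langle\Psi,U\Psi\rangle=\sum_p\langle\psi_p,U\psi_p\rangle
+\sum_{p\ne q}\frac{\langle\psi_p,r_q\rangle-\langle r_p,\psi_q\rangle}{q-p}
\le(1+2\pi)S .
\]
On the other hand $\|\psi_p\|^2=\langle\psi_p,U\phi\rangle$, so that
$S=\langle\Psi,U\phi\rangle$. Therefore
\[
S^2\le\langle\Psi,U\Psi\rangle\langle\phi,U\phi\rangle\le(1+2\pi)\,S\,\|\phi\|^2 ,
\]
which is (\ref{S}). \hfill$\Box$

\section{Random Landau Hamiltonians}\label{seclandau}

Let $H_0$ be given by (\ref{landau}). It is nonnegative, essentially
self-adjoint on $C_0^\infty$, and locally compact by Rellich's theorem. It is
elliptic with analytic coefficients, so solutions of $H_0\psi=E\psi$ are real
analytic and (H2) holds. Set
\[
\ell=\sqrt{4\pi/|B|},\qquad (T_a\psi)(x)=e^{iA(a)\cdot x}\psi(x-a),
\qquad a\in\Gamma=\ell\Z^2 .
\]
These magnetic translations commute with $H_0$, and
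$T_aT_b=e^{-iA(b)\cdot a}T_{a+b}$. Since $A(b)\cdot a\in2\pi\Z$ for
$a,b\in\Gamma$, property (\ref{T}) holds. Proposition~\ref{sampling} therefore
applies as it stands.

Choose $R$ with $\operatorname{supp}u\subset[-R,R]^2$. Let $\Lambda$ be an open
square of side $L\in\ell\N$. Let $J\subset\Z^2$ be a nonrandom set that
contains every $j$ with $j+[-R,R]^2\subset\Lambda$. Define
\[
H_\Lambda=H_0+\sum_{j\in J}\omega_jv_j,\qquad v_j=\chi_\Lambda\,u(\cdot-j),
\]
on $L^2(\Lambda)$, with the boundary conditions
$T_a\psi=e^{i\kappa\cdot a}\psi$, $a\in L\Z^2$, for a nonrandom $\kappa$. The
choice $J=\Z^2$ gives the restriction of $H_\omega$. The smallest choice of $J$
gives the operators of \cite{GKS} and \cite[section~4]{CHK2}. The phase
$\kappa$ accounts for their boundary conditions on squares not centered at the
origin. In (H5), the limit is taken along such squares.

\begin{theorem}\label{wegnerlandau}
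Assume (H3) and (H4). For every compact $I\subset\R$ there is a finite $C_W$
such that (\ref{W}) holds for all these operators with $L>2R+1$ and all closed
intervals $\Delta\subset I$ of positive length.
\end{theorem}

\noindent{\bf Proof.}
Let $V$ and $W$ be the $L\Z^2$-periodic extensions of
$\sum_{j\in J}\omega_jv_j$ and $\sum_{j\in J}v_j$. Since $L>2R+1$, every point
of $\overline\Lambda$ is within distance $R+1$, in the maximum norm, of a site
$j$ with $j+[-R,R]^2\subset\Lambda$. For such a site,
$W\ge u(\cdot-j-a)$ for every $a\in L\Z^2$. Also $W\le(2R+1)^2$ and
$|V|\le W\sup_j|\omega_j|$. So (\ref{K}) holds with $K$ independent of
$\Lambda$, $J$ and $\omega$. Steps 1 and 2 of the proof of
Theorem~\ref{wegner} used nothing about the form of $W$ beyond (\ref{K}) and
the supports of the $v_j$, and they give (\ref{W}). \hfill$\Box$

\medskip
Step 3 of that proof now gives Theorem~\ref{idslandau}. The same check of
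(\ref{K}) shows that, for large cubes, Theorem~\ref{wegner} remains true if
only the sites $j\in\Lambda\cap\Z^d$ are kept in the potential.

\section{Appendix: Local Compactness of Solutions}\label{app}

Let $h$ be the closed form of $H_0$ and $Q$ its domain, in which $C_0^\infty$
is dense. Let $Q_{loc}$ consist of the $\psi$ such that $\chi\psi\in Q$ for all
$\chi\in C_0^\infty$. For bounded real $V$, a (weak) solution of
$(H_0+V)\psi=E\psi$ is a $\psi\in Q_{loc}$ such that
\begin{equation}\label{weak}
\langle H_0f,\psi\rangle=\langle f,(E-V)\psi\rangle\qquad\mbox{for all }f\in C_0^\infty .
\end{equation}
The following fact is standard. We include the proof because the coefficients
may be singular.

\begin{lemma}\label{compact}
Let $\psi_n$ solve $(H_0+V_n)\psi_n=E_n\psi_n$. Suppose that $(\psi_n)$ is
bounded in $L^2_{loc}$, that $E_n\to E$, and that $V_n\to V$ weak-$*$ in
$L^\infty$. Then a subsequence of $(\psi_n)$ converges in $L^2_{loc}$ to a
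solution of $(H_0+V)\psi=E\psi$.
\end{lemma}

\noindent{\bf Proof.}
For smooth real $\chi$ that is constant outside a compact set, and for
$f\in C_0^\infty$, the Leibniz rule gives the IMS identity
\[
h[\chi f]=\operatorname{Re}h(\chi^2f,f)+\big\|\,|\nabla\chi|f\big\|^2 .
\]
For $|\chi|\le1/2$, add the identities for $\chi$ and $(1-\chi^2)^{1/2}$. Since
$h$ is bounded below, this shows that multiplication by $\chi$ is bounded on
$Q$. The identity therefore extends to all $f\in Q$.

Now let $\chi\in C_0^\infty$, and take $f=\eta\psi_n$, where
$\eta\in C_0^\infty$ equals one near the support of $\chi$. Test the equation
against $\chi^2g$, with $g\in C_0^\infty$, and let $g\to f$ in $Q$. We obtain
\[
h[\chi\psi_n]=\langle\chi\psi_n,(E_n-V_n)\chi\psi_n\rangle
+\big\|\,|\nabla\chi|\psi_n\big\|^2 .
\]
So $(\chi\psi_n)$ is bounded in $Q$. Local compactness of $H_0$ implies that
$\chi(H_0+M)^{-1/2}$ is compact, and hence $(\chi^2\psi_n)$ is precompact in
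$L^2$. A diagonal subsequence of $(\psi_n)$ then converges in $L^2_{loc}$. Its
limit $\psi$ lies in $Q_{loc}$, by the bounds in $Q$. Finally,
$V_n\psi_n\to V\psi$ weakly in $L^2_{loc}$, so (\ref{weak}) passes to the
limit. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BLR} C.~Bardos, G.~Lebeau, J.~Rauch, Sharp sufficient conditions for
the observation, control, and stabilization of waves from the boundary,
{\it SIAM J. Control Optim.} {\bf 30} (1992), 1024--1065.

\bibitem{CH} J.-M.~Combes, P.~D.~Hislop, Some remarks on spectral averaging and
the local density of states for random Schr\"odinger operators on $L^2(\R^d)$,
arXiv:2010.02679.

\bibitem{CHK1} J.-M.~Combes, P.~D.~Hislop, F.~Klopp, H\"older continuity of the
integrated density of states for some random operators at all energies,
{\it Int. Math. Res. Not.} (2003), no.~4, 179--209.

\bibitem{CHK2} J.-M.~Combes, P.~D.~Hislop, F.~Klopp, An optimal Wegner estimate
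and its application to the global continuity of the integrated density of
states for random Schr\"odinger operators, {\it Duke Math. J.} {\bf 140}
(2007), 469--498; arXiv:math-ph/0605029.

\bibitem{CHKR} J.-M.~Combes, P.~D.~Hislop, F.~Klopp, G.~Raikov, Global
continuity of the integrated density of states for random Landau Hamiltonians,
{\it Comm. Partial Differential Equations} {\bf 29} (2004), 1187--1213.

\bibitem{GKS} F.~Germinet, A.~Klein, J.~H.~Schenker, Dynamical delocalization
in random Landau Hamiltonians, {\it Ann. of Math.} {\bf 166} (2007), 215--244.

\bibitem{K} A.~Klein, Unique continuation principle for spectral projections of
Schr\"odinger operators and optimal Wegner estimates for non-ergodic random
Schr\"odinger operators, {\it Comm. Math. Phys.} {\bf 323} (2013), 1229--1246.

\bibitem{MV} H.~L.~Montgomery, R.~C.~Vaughan, Hilbert's inequality,
{\it J. London Math. Soc.} (2) {\bf 8} (1974), 73--82.

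\bibitem{RV} C.~Rojas-Molina, I.~Veseli\'c, Scale-free unique continuation
estimates and applications to random Schr\"odinger operators,
{\it Comm. Math. Phys.} {\bf 320} (2013), 245--274.

\bibitem{Sa} M.~Sabri, Some abstract Wegner estimates with applications,
arXiv:1212.1903.

\bibitem{St} P.~Stollmann, From uncertainty principles to Wegner estimates,
{\it Math. Phys. Anal. Geom.} {\bf 13} (2010), 145--157; erratum,
arXiv:1210.4288.

\end{thebibliography}

\end{document}
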